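\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amstext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Sharp bounds for the $(p,q)$ property]{Sharp bounds for the $(p,q)$ property in families of $d$-intervals and $d$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A family of sets has the $(p,q)$ property if every $p$ of its members include $q$ with a common point. Zerbib proved that for fixed $p\ge q>1$ such a family of $d$-intervals has piercing number $O(d^{\frac{q}{q-1}})$. We show that the largest possible piercing number is $\Theta\big(p-q+\frac pq d^{\frac{q}{q-1}}\big)$ for all $p,q,d$, with absolute constants, and that it is exactly $p-q+d$ when $q\ge Cd\ln^2(2d)$. We also determine its order for $d$-trees and for subgraphs of graphs of bounded tree-width. For $q$-wise intersecting separated $d$-intervals, the exponent $\frac{q}{q-1}$ is sharp when $q=2,3$ and can be lowered when $q\ge5$. The case $q=2$ removes the logarithmic factors from Matou\v{s}ek's lower bounds. Finally, the least $q$ that guarantees $d$ piercing points in the separated case is $\Theta(\log\log d)$. This answers in the negative a question of Kaiser and Rabinovich and of Bj\"orner, Matou\v{s}ek and Ziegler.
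\end{abstract}

\maketitle

\section{Introduction}

A {\em (homogeneous) $d$-interval} is a non-empty union of at most $d$ compact intervals of the real line. Given $d$ disjoint segments, called {\em tracks}, a {\em separated $d$-interval} consists of one non-empty compact interval on each track. A {\em $d$-tree} is a non-empty subgraph of a fixed tree with at most $d$ connected components; we identify it with its vertex set.

We regard a finite family $H$ of such sets as a hypergraph, with repeated edges allowed. A {\em cover} of $H$ is a set of points meeting every edge. The least size of a cover is the {\em covering} (or {\em piercing}) {\em number} $\tau(H)$. Its fractional relaxation $\tau^*(H)$ equals the largest weight of a fractional matching. For $p\ge q>1$, we say that $H$ has the {\em $(p,q)$ property} if it has at least $p$ edges and every $p$ edges include $q$ with a common point. Let $\tau(p,q,d)$ be the largest covering number of a hypergraph of $d$-intervals with this property.

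Hadwiger and Debrunner \cite{HD} showed that $\tau(p,q,1)=p-q+1$. The topological work of Tardos \cite{tardos} and Kaiser \cite{kaiser} gives $\tau(p,2,d)\le(p-1)(d^2-d+1)$. Alon \cite{alon,alon1} obtained a bound of the same order by elementary means, and extended it to trees and to graphs of bounded tree-width. In the other direction, Matou\v{s}ek \cite{matousek} constructed pairwise intersecting families with $\tau=\Omega(d^2/\log d)$ in the homogeneous case and $\tau=\Omega(d^2/\log^2d)$ in the separated case.

For general $q$, Zerbib \cite{Z} proved that $\tau(p,q,d)=O_{p,q}(d^{\frac q{q-1}})$. She showed that the fractional bound behind this result is sharp, but the sharpness of the bound on $\tau$ remained open. Recently Keller and Smorodinsky \cite{KS} improved the upper bound to $O(pd^{\frac q{q-1}})$, and to $p-q+1+O(\frac{dp}q\ln\frac{edp}q)$ for $p>q\ge C\ln(edp)$. They also proved that
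$$p-q+d\le\tau(p,q,d)\le p-q+2d+1\qquad\text{if } q\ge Cd\ln(2d)\ln(ep),$$
and left open whether $\tau(q,q,d)=d$ for all large $q$. To our knowledge, no lower bound superlinear in $d$ was known for any $q\ge3$.

Kaiser and Rabinovich \cite{KR} proved that separated $d$-intervals with the $(q,q)$ property can be covered by one point on each track if $q\ge\log_2(d+2)$. They asked whether $q=3$ is enough, and Bj\"orner, Matou\v{s}ek and Ziegler \cite{BMZ} asked whether any constant is enough; see \cite{BGS,MO} for recent work on this question. For arbitrary $q$, Zerbib \cite{Z} showed that such families satisfy $\tau\le d^{\frac q{q-1}}$.

The main result of this paper, Theorem \ref{main}, is that
$$\tau(p,q,d)=\Theta\Big(p-q+\frac pq\,d^{\frac q{q-1}}\Big)$$
over the whole range of $p$, $q$ and $d$. We also answer the question of Kaiser and Rabinovich. The numerical constants below have not been optimized.

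We start with separated $d$-intervals. Let $f(q)$ be the largest product of positive integers with sum $q$. Its first values are $1,2,3,4,6,9,12,18$, and $f(q)\ge3^{(q-1)/3}$. The following theorem lowers Zerbib's exponent for every $q\ge5$.

\begin{theorem}\label{sepupper}
Let $H$ be a hypergraph of separated $d$-intervals with the $(q,q)$ property. Then $\tau(H)\le d^{1+\frac1{f(q)-1}}$. If $d<2^{f(q-1)}$, then $\tau(H)\le d$.
\end{theorem}

For the two smallest values of $q$ this is sharp up to a constant factor. In particular, so is the Tardos--Kaiser bound.

\begin{theorem}\label{sep23}
There is a constant $c_0>0$ such that for $q\in\{2,3\}$ and every $d$, some hypergraph $H$ of separated $d$-intervals with the $(q,q)$ property has $\tau(H)\ge c_0d^{\frac q{q-1}}$.
\end{theorem}

For every fixed $q$ the covering number can be superlinear in $d$.

\begin{theorem}\label{sepall}
Let $q>1$.
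\begin{itemize}
\item[(a)] If $d\ge(16q^{q+4})^{q2^q}$, then some hypergraph $H$ of separated $d$-intervals with the $(q,q)$ property has
$$\tau(H)>\max\Big\{d,\ \frac{1}{32q^{q+1}}\,d^{1+\frac1{q2^q}}\Big\}.$$
\item[(b)] If $d\ge(32q)^{2q^3}$, then some hypergraph of separated $d$-intervals with the $(q,q)$ property has no cover consisting of one point on each track.
\end{itemize}
\end{theorem}

Thus the least $q$ that forces $\tau\le d$ in the separated case lies between $(1-o(1))\log_2\log_2d$ and $1.9\log_2\log_2d+3$. The least $q$ that forces a cover with one point on each track is much larger: it lies between $(\log d)^{1/3-o(1)}$ and $\lceil\log_2(d+2)\rceil$. We do not determine the order of this second threshold, nor the exact exponent of $d$ for separated families with $q\ge4$.

For homogeneous $d$-intervals, Zerbib's exponent is sharp for every $q$.

\begin{theorem}\label{homqq}
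For all $q>1$ and $d\ge1$ we have $\tau(q,q,d)\ge\max\{d,\frac1{22}d^{\frac q{q-1}}\}$. For fixed $q$ and $d\to\infty$,
$$\tau(q,q,d)\ge(1-o(1))\Big(1-\frac1q\Big)q^{-\frac1{q-1}}d^{\frac q{q-1}}.$$
\end{theorem}

\begin{theorem}\label{main}
For all $p\ge q>1$ and $d\ge1$,
$$\frac1{45}\Big(p-q+\frac pq\,d^{\frac q{q-1}}\Big)\le\tau(p,q,d)\le128\Big(p-q+\frac pq\,d^{\frac q{q-1}}\Big).$$
\end{theorem}

For large $q$ we obtain the exact value, in a range that does not depend on $p$. This settles the question left open in \cite{KS}.

\begin{theorem}\label{exact}
There is an absolute constant $C$ such that $\tau(p,q,d)=p-q+d$ whenever $p\ge q\ge Cd\ln^2(2d)$.
\end{theorem}

The upper bound in Theorem \ref{main} is a special case of the following bound for $d$-trees, which is therefore also sharp up to an absolute constant.

\begin{theorem}\label{tree}
Let $H$ be a hypergraph of $d$-trees with the $(p,q)$ property. Then $\tau(H)\le64\frac{p-1}{q-1}d^{\frac q{q-1}}$ if $q\le32d$, and $\tau(H)\le p-q+32d$ if $q>32d$.
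\end{theorem}

Theorems \ref{sepupper}, \ref{sep23}, \ref{sepall} and \ref{homqq} are proved in Sections \ref{sec:sepupper}, \ref{sec:sep23}, \ref{sec:sepall} and \ref{sec:homqq}. Section \ref{sec:lemmas} contains two rounding lemmas, from which we derive Theorem \ref{tree} in Section \ref{sec:tree}. Theorems \ref{main} and \ref{exact} follow in Section \ref{sec:hompq}; their proofs do not use Sections \ref{sec:sepupper}--\ref{sec:sepall}. In Section \ref{sec:tw} we also find the dependence on the tree-width.

\begin{theorem}\label{tw}
Let $p\ge q>1$ and $d,k\ge1$. Consider families with the $(p,q)$ property whose members are non-empty subgraphs, with at most $d$ components each, of a graph of tree-width at most $k$. The largest covering number of such a family is
$$\Theta\Big(p-q+k\,\frac pq\,d^{\frac q{q-1}}\Big),$$
with absolute implied constants.
\end{theorem}

We pass freely between intervals and runs of consecutive integers. Restricting a family of $d$-intervals to the set of all left endpoints turns it into a family of $d$-trees in a path. Conversely, a run $\{a,\dots,b\}$ can be replaced by $[a-\delta,b+\delta]$ with $0<\delta<1/2$, and a different $\delta$ for each edge makes the edges distinct. Neither operation changes which subfamilies intersect. We write $[n]=\{1,\dots,n\}$. As in \cite{Z}, fractional covers are rounded by means of the following result.

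\begin{theorem}[Alon, \cite{alon,alon1}]\label{alon}
Every hypergraph $H$ of $d$-trees satisfies $\tau(H)\le d\tau^*(H)$.
\end{theorem}

\section{The $(q,q)$ property in families of separated $d$-intervals}\label{sec:sepupper}

It is convenient to allow empty components. A {\em partial} separated $d$-interval is a non-empty set consisting of at most one compact interval on each track. Given a family $F$ of such sets, take at least $d+1$ copies of each edge. On each track that a copy misses, add to it a new point lying in no other edge, lengthening the track if necessary. We call the result a {\em completion} of $F$.

\begin{lemma}\label{completion}
If $H$ is a completion of $F$, then $\tau(H)=\tau(F)$, and every cover of $H$ with at most $d$ points covers $F$.
\end{lemma}
\begin{proof}
A new point meets only one edge of $H$, so in a cover it can be replaced by an old point of that edge. This gives the first claim. A set of at most $d$ points contains no new point of some copy of any given edge, which gives the second.
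\end{proof}

We need one topological result. It goes back to Kaiser \cite{kaiser}, and is derived from Komiya's theorem \cite{komiya} in the proofs of \cite[Theorem 6.3]{AKZ} and \cite[Theorem 1.1]{Z}.

\begin{theorem}\label{kkm}
Let $t\ge1$, and let $H$ be a hypergraph of separated $k$-intervals having no cover with at most $t-1$ points on each track. Then one can remove $t-1$ points from each track, and choose a probability distribution on the edges avoiding these points, so that each of the $kt$ remaining segments contains a component of the random edge with probability $1/t$.
\end{theorem}

\begin{lemma}\label{shrink}
Let $F$ be a family of partial separated $k$-intervals with $\tau(F)\ge N\ge1$, and let $j\ge1$. Then there are $j$ edges of $F$, not necessarily distinct, whose intersection meets at most $k\lceil N/k\rceil^{1-j}$ tracks.
\end{lemma}
\begin{proof}
Put $t=\lceil N/k\rceil$. Since $k(t-1)<N$, Theorem \ref{kkm} applies to a completion of $F$. Draw $j$ edges independently from the resulting distribution. They can have a common point on a given track only if their components there lie in the same segment, which has probability $t^{1-j}$. So the expected number of such tracks is at most $kt^{1-j}$.
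\end{proof}

For $t=2$ this sampling argument also appears in \cite{MO}. Our gain comes from applying it again inside the intersection, where there are fewer tracks and the covering number is no smaller.

\begin{proof}[Proof of Theorem \ref{sepupper}]
Let $1\le N\le\tau(H)$, and write $q=j_1+\dots+j_s$ with $j_1\cdots j_s=f(q)$. Let $R_0$ be the union of the tracks. We construct sets $R_1,\dots,R_s$, where $R_i$ is an intersection of $j_1+\dots+j_i$ edges. Let $k_i$ be the number of tracks met by $R_i$. Then $k_0=d$, and $k_i\ge1$ by the $(q,q)$ property.

Given $R_{i-1}$, the sets $h\cap R_{i-1}$ with $h\in H$ are non-empty, again by the $(q,q)$ property. They are partial separated $k_{i-1}$-intervals, and every cover of them covers $H$. Lemma \ref{shrink} with $j=j_i$ gives a set $R_i$ with
\begin{equation}\label{eq:power}
\frac{k_i}N\le\Big(\frac{k_{i-1}}N\Big)^{j_i}.
\end{equation}
Hence $1/N\le(d/N)^{f(q)}$. Taking $N=\tau(H)$ proves the first claim.

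Now suppose that $\tau(H)>d$. Take $N=d+1$, and write $q-1=j_1+\dots+j_s$ with $j_1\cdots j_s=f(q-1)$. Repeat the construction, using $j_1+1$ edges in the first step. As $\lceil N/d\rceil=2$, that step gives $k_1/N<2^{-j_1}$. The other steps satisfy \eqref{eq:power}. Therefore $1/(d+1)<2^{-f(q-1)}$, that is, $d\ge2^{f(q-1)}$.
\end{proof}

\section{The $(2,2)$ and $(3,3)$ properties in families of separated $d$-intervals}\label{sec:sep23}

To prove Theorem \ref{sep23}, we assign to every small set $S$ an edge $h(S)$ avoiding $S$, so that any $q$ of these edges intersect. Each edge chooses a type on which $S$ is light. It then follows certain random sequences of cells until they are mostly free of $S$, and a common point is found by comparing stopping times. This device is modelled on Pabbaraju's construction of unambiguous DNF formulas \cite{Pab}.

Fix $q\in\{2,3\}$. By adjusting $c_0$ we may assume that $d$ is large. Put
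$$\eps=6^{-40},\qquad m=\Big\lfloor\Big(\frac{\eps d}{480}\Big)^{\frac1{q-1}}\Big\rfloor,\qquad N=\Big\lfloor\frac{\eps dm}{1000}\Big\rfloor.$$
Then $N=\Theta(d^{\frac q{q-1}})$. The elements of $[m]$ are called {\em types}, and in this section $A$ always denotes a set of $q$ types. Choose a set of tracks $T_a$ for each type $a$ so that all the sets
$$T_{A,a}=T_a\setminus\bigcup_{b\in A\setminus\{a\}}T_b\qquad(a\in A)$$
have size at least $d/16$. By the Chernoff bound, independent uniformly random sets $T_a$ have this property with positive probability.

Let $L$ be the integer with $\eps d/4<40\cdot2^L\le\eps d/2$. For each $A$, each $a\in A$ and each {\em level} $0\le i\le L$, introduce a {\em block} $P(A,a,i)$ consisting of $40\cdot2^i$ new objects, called {\em slots}. This block {\em involves} the type $x$ if $x\in A$.

\begin{lemma}\label{expand}
The slots of each block $P(A,a,i)$ can be placed on tracks of $T_{A,a}$ so that the following holds. For every type $x$, every collection of blocks involving $x$, with $s\le\eps d$ slots in total, occupies at least $0.9s$ tracks.
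\end{lemma}
\begin{proof}
Place the slots independently and uniformly. Expose the slots of a fixed collection one at a time. Each lands on an occupied track with conditional probability at most $16s/d$. So the collection fails with probability at most $2^s(16s/d)^{s/10}$.

For a fixed $x$ there are $g\le3m^{q-1}\le d/40$ pairs $(A,a)$ with $x\in A$. By uniqueness of binary expansions, a collection is determined by the number of slots it has for each pair. Hence the number of collections with $s=40u$ slots is at most $\binom{g+u}u\le(2ed/s)^{s/40}$. Since $3\eps^{1/40}=1/2$, the total probability of failure is at most
$$m\sum_{40\le s\le\eps d}\Big(3\Big(\frac sd\Big)^{3/40}\Big)^s\le m\sum_{s\ge40}2^{-s}\Big(\frac sd\Big)^2<1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep23}]
Fix a placement as in Lemma \ref{expand}. On every track take $m$ disjoint long runs of integers, the {\em large cells}, one for each type. Give each slot of $P(A,a,i)$ a {\em small cell}, namely a run of $N+1$ integers inside the large cell of type $a$ on the track of that slot. Choose all small cells pairwise disjoint.

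Let $S$ be a set of at most $N$ points. For a type $x$, let $s_x$ be the number of points of $S$ in large cells of type $x$, plus the number of points of $S$ in small cells of blocks involving $x$. Since $\sum_xs_x\le4N$, we can fix a type $x=x(S)$ with $s_x\le\eps d/250$. Let $D$ be the set of tracks on which the large cell of type $x$ meets $S$.

Call a block involving $x$ {\em spoiled} if at least a fifth of its small cells meet $S$, or if at least a fifth of its slots lie on tracks of $D$. The blocks spoiled in the first way have at most $5(s_x-|D|)$ slots in total. A collection of blocks spoiled in the second way, with $s$ slots, occupies at most $|D|+0.8s$ tracks. If $s\le\eps d$, then Lemma \ref{expand} gives $s\le10|D|\le\eps d/25$. A single block has at most $\eps d/2$ slots, so adding blocks one at a time shows that the bound $10|D|$ holds for the whole collection of such blocks. Altogether, the spoiled blocks have at most $10s_x\le\eps d/25$ slots. In particular, no block of level $L$ is spoiled.

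For $A\ni x$, let $\lambda(A)\in\{0,\dots,L\}$ be the least number such that no block $P(A,a,i)$ with $i\ge\lambda(A)$ is spoiled. Call the blocks $P(A,a,i)$ with $x\in A$ and $i\le\lambda(A)$ {\em active}. The active blocks of a given $A$ have at most $240\cdot2^{\lambda(A)}$ slots. If $\lambda(A)>0$, then $A$ has a spoiled block with $20\cdot2^{\lambda(A)}$ slots. So the number of slots in all active blocks is at most
$$240m^{q-1}+12\cdot\frac{\eps d}{25}\le\eps d.$$
By Lemma \ref{expand} and Hall's theorem, we can {\em select} nine tenths of the slots of every active block so that all the selected slots lie on different tracks.

We now define a partial separated $d$-interval $h(S)$ disjoint from $S$. On each track of $T_x\setminus D$, take the large cell of type $x$. On each other track carrying a selected slot, take the small cell of that slot if it avoids $S$, and otherwise take one point of this cell outside $S$.

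If a selected slot lies on a track of $T_x$, then its block has the form $P(A,x,i)$, so its small cell lies in the large cell of type $x$. Thus $h(S)$ meets the small cell of every selected slot, and contains it if it avoids $S$. For all $A\ni x$ and $a\in A$ we conclude that:
\begin{itemize}
\item[(i)] if $i\ge\lambda(A)$, then $h(S)$ contains at least $80\%$ of the small cells of $P(A,x,i)$;
\item[(ii)] if $i=\lambda(A)$, then $h(S)$ contains at least $70\%$ of the small cells of $P(A,a,i)$;
\item[(iii)] if $i\le\lambda(A)$, then $h(S)$ meets at least $90\%$ of the small cells of $P(A,a,i)$.
\end{itemize}

Consider $q$ sets $S_1,\dots,S_q$ of size at most $N$, with types $x_1,\dots,x_q$, and choose $A$ containing these types. Let $\lambda_j$ be the value of $\lambda(A)$ for $S_j$, and number the sets so that $\lambda_1\le\dots\le\lambda_q$. If $q=3$, apply (i), (ii) and (iii) to $S_1$, $S_2$ and $S_3$, respectively, in the block $P(A,x_1,\lambda_2)$. Some small cell is contained in $h(S_1)\cap h(S_2)$ and meets $h(S_3)$. If $q=2$, apply (i) and (iii) in the block $P(A,x_1,\lambda_1)$. In both cases the $q$ edges intersect.

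No set $S$ of size at most $N$ is a cover, since it misses $h(S)$. A completion of the family $\{h(S)\}$ therefore proves the theorem.
\end{proof}

\section{The question of Kaiser and Rabinovich}\label{sec:sepall}

For general $q$, the order in which $q$ edges are nested at their common point will be dictated by a directed graph. Digraphs of large girth in which every small set is dominated were first obtained by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHL}, from a theorem of Haight in additive number theory. We need a bound on their size, so we give a direct construction.

\begin{lemma}\label{digraph}
Let $q>1$, $l\ge1$ and $m=2ql$. There is a digraph on a set $V$, with $|V|\ge q$ and $\ln|V|\le3m^{q-1}$, such that:
\begin{itemize}
\item[(i)] there are no loops and no directed cycles of length at most $q$;
\item[(ii)] for every $U\subseteq V$ with $|U|\le l$, some vertex sends an arc to every vertex of $U$.
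\end{itemize}
\end{lemma}
\begin{proof}
Put $r=\binom{m-1}{q-1}$. A vertex is a pair $(a,g)$, where $a\in[m]$ and $g$ assigns non-negative integers, with sum at most $2r$, to the $r$ sets $A\in\binom{[m]}q$ containing $a$. Then $|V|=m\binom{3r}r\le m8^r$, which gives the bounds on $|V|$. Draw an arc from $(a,g)$ to $(a',g')$ if $g(A)>g'(A)$ for all $A$ containing $a$ and $a'$.

The first coordinates of at most $q$ vertices lie in a common set $A$, and the value at $A$ strictly decreases along every arc among these vertices. This proves (i).

For (ii), let $G$ be the sum of the functions of the vertices in $U$, each extended by zero to $\binom{[m]}q$. Then $\sum_AG(A)\le2rl$. By averaging, some $a\in[m]$ satisfies $\sum_{A\ni a}G(A)\le2rlq/m=r$. Setting $g(A)=G(A)+1$ for $A\ni a$ gives the required vertex $(a,g)$.
\end{proof}

Let $1=M_0<M_1<\dots<M_q$ be integers, each dividing the next, and let each of the $d$ tracks consist of $M_q$ consecutive integers. Put
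$$\Lambda=q^qM_1\cdots M_q,\qquad k_0=\frac d{q^q},\qquad k_j=\frac{k_{j-1}}{M_{j-1}}\quad(j\in[q]).$$
Call a set $S$ of points {\em sparse} if, for each $j\in[q]$, every set of at most $2k_{j-1}$ tracks contains at most $k_jM_j/(16q)$ points of $S$.

\begin{proposition}\label{sparse}
If $d\ge(16q^4\Lambda)^q$, then one can assign to every sparse set $S$ a partial separated $d$-interval $h(S)$ disjoint from $S$, so that any $q$ of the sets $h(S)$ have a common point.
\end{proposition}
\begin{proof}
Put $l_0=8q\Lambda$ and $z=k_q/(2q)$. Take the digraph of Lemma \ref{digraph} with $l=q^2l_0$, so that $m=16q^4\Lambda$ and $d\ge m^q$. Since $k_q=dM_q/\Lambda$, we have
\begin{equation}\label{eq:param}
k_q\ge32q^4m^{q-1}\ge10q^4\ln|V|\qquad\text{and}\qquad zl_0=4dM_q.
\end{equation}

For $j\in[q]$, divide each track into $M_j$ equal runs, called {\em $j$-cells}. For every $v\in V$ and every track $t$, choose a {\em role} $\rho_v(t)\in[q]$, and for every $j\in[q]$ choose a $j$-cell $C_{v,j}(t)$ on $t$. All choices are uniform and independent.

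By a {\em tuple} we mean a sequence $\vv=(v_1,\dots,v_q)$ of distinct vertices. Its {\em $j$-tail} is $\{v_j,\dots,v_q\}$. Let $T_0(\vv)$ be the set of tracks $t$ with $\rho_{v_i}(t)=i$ for all $i\in[q]$. For $j\in[q]$ let
$$T_j(\vv)=\{t\in T_0(\vv)\mid C_{v_1,1}(t)\supseteq C_{v_2,2}(t)\supseteq\dots\supseteq C_{v_j,j}(t)\}.$$
The size of $T_j(\vv)$ is binomial with mean $k_j\ge k_q$. By the Chernoff bound and \eqref{eq:param}, the statement
\begin{equation}\label{eq:sizes}
k_j/2\le|T_j(\vv)|\le2k_j\qquad\text{for all $\vv$ and all $0\le j\le q$}
\end{equation}
fails with probability at most $2(q+1)|V|^qe^{-k_q/12}<1/2$.

For a sparse set $S$, let $X_j(\vv,S)$ be the number of tracks $t\in T_q(\vv)$ for which $C_{v_j,j}(t)$ meets $S$. Call $\vv$ {\em $(j,S)$-bad} if $X_j(\vv,S)\ge z$.

Fix $j$ and $S$, and condition on all the roles and on all the chosen $i$-cells with $i<j$. This determines $T_{j-1}(\vv)$, and $X_j(\vv,S)$ becomes a sum of independent indicators, one for each track in $T_{j-1}(\vv)$. Such a track, if it contains $s$ points of $S$, contributes with probability at most
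$$\frac s{M_j}\prod_{i=j}^{q-1}\frac1{M_i}=\frac s{M_j}\cdot\frac{k_q}{k_j}.$$
If $|T_{j-1}(\vv)|\le2k_{j-1}$, then sparseness bounds the conditional mean of $X_j(\vv,S)$ by $k_q/(16q)=z/8$. In that case $\vv$ is $(j,S)$-bad with conditional probability at most $(e/8)^z\le e^{-z}$. For tuples with pairwise disjoint $j$-tails, these events are conditionally independent.

Consider the event that \eqref{eq:sizes} holds and that, for some $j$ and some sparse $S$, there are $l_0$ tuples that are $(j,S)$-bad and have pairwise disjoint $j$-tails. By \eqref{eq:param} we have $q\ln|V|\le z/2$, so this event has probability at most
$$q\,2^{dM_q}|V|^{ql_0}e^{-zl_0}\le q\,2^{dM_q}e^{-2dM_q}<\frac12.$$
Fix choices for which \eqref{eq:sizes} holds and this event does not occur.

Let $S$ be sparse. For each $j$, take a maximal collection of $(j,S)$-bad tuples with pairwise disjoint $j$-tails, and let $U(S)$ be the union of all these tails over all $j$. Then $|U(S)|\le q^2l_0=l$, and by maximality $U(S)$ meets the $j$-tail of every $(j,S)$-bad tuple. Choose a vertex $v=v(S)$ that sends an arc to every vertex of $U(S)$. Let $h(S)$ be the union of those cells $C_{v,\rho_v(t)}(t)$ that avoid $S$, as $t$ ranges over the tracks.

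Now let $S_1,\dots,S_q$ be sparse. The distinct vertices among $v(S_1),\dots,v(S_q)$ span an acyclic digraph. List them so that no arc goes from an earlier vertex to a later one. If there are fewer than $q$, put arbitrary further vertices at the beginning of the list. This gives a tuple $\vv$.

Suppose that $v(S_i)=v_j$. Then $v_j$ sends an arc to every vertex of $U(S_i)$ and to no vertex of the $j$-tail of $\vv$. These two sets are therefore disjoint, so $X_j(\vv,S_i)<z$. Since $|T_q(\vv)|\ge qz$, some track $t\in T_q(\vv)$ is counted by none of these $q$ numbers. On this track every $h(S_i)$ contains the cell $C_{v_q,q}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sepall}]
No sparse set covers the family given by Proposition \ref{sparse}. By Lemma \ref{completion}, it only remains to choose the numbers $M_j$.

For (a), let $M=\lfloor d^{1/(q2^q)}\rfloor\ge16q^{q+4}$ and $M_j=M^{2^{j-1}}$ for $j\in[q]$. Then $16q^4\Lambda=16q^{q+4}M^{2^q-1}\le M^{2^q}$, so the proposition applies. Here $k_jM_j=dM/q^q$ for all $j\in[q]$. Hence every set of at most $dM/(16q^{q+1})$ points is sparse, and (a) follows.

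For (b), let $M_j=(32q)^j$. Then $16q^4\Lambda\le(32q)^{q+1+q(q+1)/2}\le(32q)^{2q^2}$, so the proposition applies. Here $k_jM_j/(16q)=2k_{j-1}$, so every set with at most one point on each track is sparse.
\end{proof}

\section{The $(q,q)$ property in families of homogeneous $d$-intervals}\label{sec:homqq}

In the homogeneous case, a short argument converts a fractional lower bound into an integral one and gains a factor of order $d$.

\begin{lemma}\label{blowup}
Let $K$ be a hypergraph with edges of size at most $r\le d$, in which any $q$ edges, not necessarily distinct, intersect. Then
$$\tau(q,q,d)\ge(d-r+1)\tau^*(K).$$
\end{lemma}
\begin{proof}
Give the vertices $v$ of $K$ disjoint runs $I_v$ of $qd$ integers each. For an edge $E$ of $K$, put $I_E=\bigcup_{v\in E}I_v$. Let $H$ consist of all the sets
$$I_E\setminus X,\qquad E\in K,\quad X\subseteq I_E,\quad|X|\le d-r,$$
repeated if necessary so that $|H|\ge q$. Each of them is a union of at most $r+|X|\le d$ runs. Given $q$ of these sets, the corresponding edges of $K$ share a vertex $v$. At most $q(d-r)<|I_v|$ points have been removed from $I_v$, so the $q$ sets intersect.

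If $S$ covers $H$, then $|S\cap I_E|\ge d-r+1$ for every $E$, since otherwise $I_E\setminus S$ would be an edge of $H$. Hence $v\mapsto|S\cap I_v|/(d-r+1)$ is a fractional cover of $K$, and $|S|\ge(d-r+1)\tau^*(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homqq}]
Taking for $K$ a single edge with one vertex gives $\tau(q,q,d)\ge d$, as in \cite{KS}. This proves the first claim if $d^{\frac1{q-1}}\le22$. Otherwise put
$$m=1+\Big\lfloor\frac{q-1}e\Big(\frac d2\Big)^{\frac1{q-1}}\Big\rfloor\ge q.$$
Let $K$ have vertex set $\binom{[m]}q$ and the $m$ edges $\{A\mid a\in A\}$, where $a\in[m]$. Any $q$ edges intersect, and every edge has size
$$r=\binom{m-1}{q-1}\le\Big(\frac{e(m-1)}{q-1}\Big)^{q-1}\le\frac d2.$$
Every vertex has degree $q$, so $\tau^*(K)\ge m/q\ge d^{\frac1{q-1}}/(4e)$. Lemma \ref{blowup} gives $\tau(q,q,d)\ge d^{\frac q{q-1}}/(8e)$, and $8e<22$.

For the second claim we use Zerbib's example for the fractional covering number \cite{Z}. Choose a prime $n=(1+o(1))(d/q)^{\frac1{q-1}}$, and let $K$ be the hypergraph of hyperplanes of $\mathbb P^q(\mathbb F_n)$. Any $q$ hyperplanes intersect. This hypergraph is $r$-uniform and $r$-regular with $r=\frac{n^q-1}{n-1}=(1+o(1))d/q$, and it has $nr+1$ edges. Thus $\tau^*(K)>n$, and Lemma \ref{blowup} completes the proof.
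\end{proof}

For $q=2$ this gives $\tau(2,2,d)\ge(\frac14-o(1))d^2$. A quadratic bound in this particular case can also be deduced from the formulas of \cite{Pab}, by representing each positive literal by a segment and each negative literal by an arbitrary point of that segment.

\section{Two lemmas on collections of $d$-trees}\label{sec:lemmas}

In this section and the next, $H$ is a hypergraph of $d$-trees in a tree $G$. For a subfamily $A\subseteq H$, let $\Delta(A)$ be the largest number of edges of $A$ with a common vertex. For a weight function $w$ and a set $X$, we write $w(X)=\sum_{x\in X}w(x)$.

Root $G$ arbitrarily. The {\em tops} of an edge are the vertices closest to the root in its components, so an edge has at most $d$ tops. As in \cite{alon1,Z}, we use the fact that if some edges share a vertex $v$, then a top of one of them lies in all of them. Indeed, the components containing $v$ have their tops on the path from $v$ to the root, and the top nearest to $v$ lies in each of these components.

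\begin{lemma}\label{sample}
Let $b\ge1$ be an integer, and let $w:H\to[0,1]$ satisfy
$$\sum_{h\ni v}w(h)\le\frac b{e(2d)^{1/b}}\qquad\text{for every vertex }v.$$
Then there is $A\subseteq H$ with $\Delta(A)\le b$ and $|A|\ge w(H)/2$.
\end{lemma}
\begin{proof}
Denote the right-hand side of the hypothesis by $\beta$. Choose each edge $h$ independently with probability $w(h)$. Then discard every chosen edge that has a top lying in at least $b$ other chosen edges. By the fact above, the remaining family $A$ has $\Delta(A)\le b$. Given that $h$ is chosen, it is discarded with probability at most $d\beta^b/b!\le d(e\beta/b)^b=1/2$. So the expected size of $A$ is at least $w(H)/2$.
\end{proof}

To treat tree-width at the same time, define for an integer $c\ge1$
$$\tau_c(H)=\min_{S\subseteq V(G)}\Big(c|S|+\big|\{h\in H\mid h\cap S=\emptyset\}\big|\Big).$$
Note that $\tau_1(H)=\tau(H)$. For $y:V(G)\to\mathbb R_{\ge0}$, put
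$$Y=y(V(G)),\qquad Z=\sum_{h\in H}\max\{0,1-y(h)\}.$$

\begin{lemma}\label{round}
For every such $y$ we have $\tau_c(H)\le4cdY+Z$.
\end{lemma}
\begin{proof}
The function $2y$ is a fractional cover of the edges with $y(h)\ge1/2$. By Theorem \ref{alon}, these edges have a cover of size at most $2dY$. Add to it each vertex $v$ independently with probability $1-e^{-2y(v)}$. The expected number of added vertices is at most $2Y$. An edge with $y(h)<1/2$ is missed with probability at most $e^{-2y(h)}\le1-y(h)$. Hence $\tau_c(H)\le c(2d+2)Y+Z$.
\end{proof}

\section{The $(p,q)$ property in families of $d$-trees}\label{sec:tree}

The $(p,q)$ property is not preserved when edges are duplicated. We therefore work with fractional packings in which no edge has weight more than $1$. For $\beta>0$, consider the linear program
\begin{equation}\label{eq:lp}
\text{maximize }w(H)\quad\text{subject to }0\le w\le1,\quad\sum_{h\ni v}w(h)\le\beta\ \text{ for all }v.
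\end{equation}
Let $w$ be an optimal solution. By duality and complementary slackness, there is $y:V(G)\to\mathbb R_{\ge0}$ such that
\begin{equation}\label{eq:dual}
w(H)=\beta Y+Z,\qquad\text{and $w(h)=1$ whenever $y(h)<1$.}
\end{equation}

The next statement needs no intersection hypothesis.

\begin{proposition}\label{shallow}
Every hypergraph $H$ of $d$-trees has a subfamily $A$ with $\Delta(A)\le32cd$ and $|A|\ge\tau_c(H)$.
\end{proposition}
\begin{proof}
Take $\beta=8cd$ in \eqref{eq:lp}. Let $H_0=\{h\in H\mid y(h)<1\}$ and $H_1=H\setminus H_0$. By \eqref{eq:dual}, $|H_0|=w(H_0)$ and $\Delta(H_0)\le8cd$. Moreover,
$$w(H_1)\le\sum_{h\in H}w(h)y(h)\le\beta Y.$$
For $b=24cd$ we have $e(2d)^{1/b}\le e2^{1/24}<3$. So Lemma \ref{sample} gives $A_1\subseteq H_1$ with $\Delta(A_1)\le24cd$ and $|A_1|\ge w(H_1)/2$. The family $A=H_0\cup A_1$ has $\Delta(A)\le32cd$, and by Lemma \ref{round},
$$|A|\ge w(H)-\tfrac12w(H_1)\ge\tfrac12\beta Y+Z=4cdY+Z\ge\tau_c(H).\qedhere$$
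\end{proof}

Define the {\em excess} of $A\subseteq H$ by $\ex(A)=|A|-\Delta(A)$. If $H$ has the $(p,q)$ property, then
\begin{equation}\label{eq:excess}
\Delta(A)<q\quad\text{implies}\quad|A|\le p-1\ \text{ and }\ \ex(A)\le p-q.
\end{equation}
The first inequality is immediate. For the second, which is standard (see \cite{KS}), extend $A$ to $p$ edges to get $q\le\Delta(A)+p-|A|$.

Theorem \ref{tree} is the case $c=1$ of the following.

\begin{theorem}\label{treec}
Let $H$ be a hypergraph of $d$-trees with the $(p,q)$ property. Then $\tau_c(H)\le64c\frac{p-1}{q-1}d^{\frac q{q-1}}$ if $q\le32cd$, and $\tau_c(H)\le p-q+32cd$ if $q>32cd$.
\end{theorem}
\begin{proof}
If $q>32cd$, apply \eqref{eq:excess} to the family $A$ of Proposition \ref{shallow}. This gives $\tau_c(H)\le|A|\le p-q+32cd$.

If $q\le32cd$, take $\beta=(q-1)/(e(2d)^{\frac1{q-1}})$ in \eqref{eq:lp}. Lemma \ref{sample} with $b=q-1$, together with \eqref{eq:excess}, gives $\beta Y+Z=w(H)\le2(p-1)$. By Lemma \ref{round},
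$$\tau_c(H)\le2(p-1)\max\Big\{\frac{4cd}\beta,1\Big\}\le\frac{p-1}{q-1}\max\Big\{16ec\,d^{\frac q{q-1}},\ 64cd\Big\}.$$
Since $16e<64$, the theorem follows.
\end{proof}

\section{The $(p,q)$ property in families of homogeneous $d$-intervals}\label{sec:hompq}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Theorem \ref{tree}, because $\frac{p-1}{q-1}\le\frac{2p}q$.

For the lower bound, let $H$ have the $(q,q)$ property and covering number $\tau(q,q,d)$. Adding $p-q$ intervals, disjoint from each other and from the edges of $H$, gives a family with the $(p,q)$ property. By the pigeonhole principle, so does taking $\lfloor\frac{p-1}{q-1}\rfloor\ge\frac p{2q}$ disjoint copies of $H$. Hence
\begin{equation}\label{eq:lower}
\tau(p,q,d)\ge\max\Big\{p-q+\tau(q,q,d),\ \Big\lfloor\frac{p-1}{q-1}\Big\rfloor\tau(q,q,d)\Big\}.
\end{equation}
By Theorem \ref{homqq}, this is at least $p-q+d$ and at least $\frac p{44q}d^{\frac q{q-1}}$. The lower bound follows.
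\end{proof}

Disjoint copies of a separated family can be placed on the same $d$ tracks. So by Theorem \ref{sep23}, for $q=2,3$ and all $p$ the order of $\tau(p,q,d)$ is attained by separated families.

\begin{proof}[Proof of Theorem \ref{exact}]
The lower bound was just proved. Let $H$ be a hypergraph of $d$-intervals with the $(p,q)$ property, viewed on a finite path, and write $\tau=\tau(H)$. We will find $A\subseteq H$ with $\ex(A)\ge\tau-d$ and $\Delta(A)=O(d\ln^2(2d))$. For $C$ large enough, \eqref{eq:excess} then gives $\tau\le p-q+d$.

Start with the family $A$ of Proposition \ref{shallow} for $c=1$. It has $\Delta(A)\le32d$ and $\ex(A)\ge\tau-32d$. Put $i=\tau-d-\ex(A)\le31d$, and suppose that $i\ge1$. Let $P$ be the set of points lying in exactly $\Delta(A)$ edges of $A$. We claim that there is a non-empty $B\subseteq H\setminus A$ whose edges have no common point in $P$, with
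$$|B|\le j:=1+\Big\lceil\frac{90d}i\ln(2d)\Big\rceil.$$

A point of $P$ meets all but $\ex(A)$ edges of $A$, and $\tau>\ex(A)+1$. Hence $A\ne H$. If some edge outside $A$ avoids $P$, we take it alone as $B$. Otherwise the sets $h\cap P$, for $h\in H\setminus A$, form a hypergraph $F$ of $d$-intervals in the ordered set $P$. A cover of $F$ by points of $P$ misses at most $\ex(A)$ edges of $H$, so $\tau(F)\ge\tau-\ex(A)=d+i$. By Theorem \ref{alon}, $\tau^*(F)\ge1+i/d$.

Normalizing an optimal fractional matching gives a random edge of $F$ that contains each point with probability at most $(1+i/d)^{-1}$. As $i\le31d$, this is at most $e^{-i/(9d)}$. Draw $j$ such edges independently. If they intersect, then a left endpoint of one of them lies in all the others. This has probability at most
$$jd\,e^{-(j-1)i/(9d)}\le jd\,(2d)^{-10}<1,$$
which proves the claim.

Every point of $P$ lies in at most $|B|-1$ edges of $B$, and every other point lies in at most $\Delta(A)-1$ edges of $A$. Therefore $\Delta(A\cup B)\le\Delta(A)+|B|-1$, that is, $\ex(A\cup B)>\ex(A)$. Replace $A$ by $A\cup B$ and repeat until $i\le0$. Since $i$ decreases at each step, the final family satisfies
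$$\Delta(A)\le32d+\sum_{i=1}^{31d}\Big\lceil\frac{90d}i\ln(2d)\Big\rceil=O(d\ln^2(2d)).\qedhere$$
\end{proof}

The range in Theorem \ref{exact} is optimal up to a factor $O(\ln^2(2d))$: if $q\le d$ and $p$ is large, then \eqref{eq:lower} gives $\tau(p,q,d)\ge\lfloor\frac{p-1}{q-1}\rfloor d>p-q+d$.

\section{Graphs of bounded tree-width}\label{sec:tw}

A graph $G$ has {\em tree-width} at most $k$ if there are a tree $T$ and sets $X_t\subseteq V(G)$ of size at most $k+1$, for $t\in V(T)$, with two properties. Every edge of $G$ lies in some $X_t$, and for every vertex $v$ the nodes $t$ with $v\in X_t$ form a non-empty subtree of $T$.

\begin{proof}[Proof of Theorem \ref{tw}]
For the upper bound we use the reduction of \cite{alon1,Z}. Let $H$ be a family as in the theorem. For $h\in H$, let $h'$ be the set of nodes $t$ such that $X_t$ meets $h$. These sets, counted with multiplicity, form a hypergraph $H'$ of $d$-trees in $T$ with the $(p,q)$ property. Given $S\subseteq V(T)$, we can cover $H$ by $\bigcup_{t\in S}X_t$ together with one vertex from each $h$ for which $h'$ avoids $S$. Thus $\tau(H)\le\tau_{k+1}(H')$, and Theorem \ref{treec} gives
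$$\tau(H)\le p-q+128(k+1)\frac pq\,d^{\frac q{q-1}}.$$

For the lower bound, put $s=\lceil k/2\rceil$ and modify the proof of Lemma \ref{blowup}. Let each $I_v$ be a sequence of $qd$ disjoint cliques of size $s$, with consecutive cliques completely joined. The disjoint union of these graphs has tree-width at most $2s-1\le k$. Let $H$ consist of the subgraphs induced on the sets $I_E\setminus X$ with $|X|<s(d-r+1)$.

Such a set $X$ contains at most $d-r$ of the cliques entirely, so every member of $H$ has at most $d$ components. Any $q$ members intersect, because together they omit fewer than $qds=|I_v|$ vertices of a common $I_v$. A cover must have at least $s(d-r+1)$ vertices in each $I_E$, so $\tau(H)\ge s(d-r+1)\tau^*(K)$. With the hypergraphs $K$ used for Theorem \ref{homqq}, we get $\tau(H)\ge\frac k{44}d^{\frac q{q-1}}$. Adding $p-q$ isolated vertices as new members, or taking $\lfloor\frac{p-1}{q-1}\rfloor$ disjoint copies, finishes the proof as in \eqref{eq:lower}.
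\end{proof}

\end{document}
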